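# A short proof of the Brändén–Huh characterization of Lorentzian polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brändén and Huh proved that a homogeneous polynomial with nonnegative coefficients is a limit of strictly Lorentzian polynomials if and only if its support is M-convex and each of its quadratic derivatives has at most one positive eigenvalue. We give a short proof that uses only elementary linear algebra. For necessity, we prove an exchange inequality for polynomials with positive coefficients and pass to the limit. For sufficiency, we write down the approximating polynomials. The Hodge–Riemann relations and the equivalence with strong and complete log-concavity follow in a few lines.

## 1. Introduction

### The theorem

Fix $n\ge1$ and $d\ge2$. Let $\Delta^d$ be the set of $\alpha\in\mathbb N^n$ with coordinate sum $d$. Write a form (a real homogeneous polynomial) of degree $d$ as
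$$
f=\sum_{\alpha\in\Delta^d}c_\alpha\frac{w^\alpha}{\alpha!},\qquad c_\alpha=\partial^\alpha f .
$$
Its *support* is $\{\alpha: c_\alpha\neq0\}$. For $\gamma\in\Delta^{d-2}$, the Hessian of the quadratic form $\partial^\gamma f$ is
$$
H_\gamma=(c_{\gamma+e_i+e_j})_{i,j=1}^n .
$$
We write $D_u=\sum_i u_i\partial_i$ and $\mathbf 1=(1,\dots,1)$, and use the following terms.

- A real symmetric matrix is *hyperbolic* if it has at most one positive eigenvalue, counted with multiplicity.
- The form $f$ is *strictly Lorentzian* if every $c_\alpha$ is positive and every $H_\gamma$ has signature $(+,-,\dots,-)$. It is *Lorentzian* if it is a limit of strictly Lorentzian forms.
- A set $J\subseteq\Delta^d$ is *M-convex* if, whenever $\alpha,\beta\in J$ and $\alpha_i>\beta_i$, there is a $j$ with $\alpha_j<\beta_j$ such that both $\alpha-e_i+e_j$ and $\beta+e_i-e_j$ lie in $J$.
- A form *splits* if it is the sum of two nonzero forms of the same degree in disjoint sets of variables.

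Lorentzian forms clearly have nonnegative coefficients.

**Theorem 1.** *For a form $f$ of degree $d\ge 2$ with nonnegative coefficients, the following are equivalent.*

- **(A)** *$f$ is Lorentzian.*
- **(B)** *Every $H_\gamma$ is hyperbolic, and the support of $f$ is M-convex.*
- **(C)** *Every $H_\gamma$ is hyperbolic, and no derivative $\partial^\delta f$ $(\delta\in\mathbb N^n)$ of degree at least $3$ splits.*
- **(D)** *The Hessian of $D_{u_1}\cdots D_{u_{d-2}}f$ is hyperbolic for all vectors $u_1,\dots,u_{d-2}\in\mathbb R^n_{\ge0}$.*

The equivalence of (A) and (B) is the central result of Brändén and Huh [BH, Theorem 2.25]. In degrees $0$ and $1$ their theorem only says that nonnegative coefficient vectors are the limits of positive ones. Conditions (C) and (D) are also known, and serve here as intermediate steps.

### Previous proofs

**The original proof** occupies Sections 2.1–2.4 of [BH].

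- For (B)⇒(A), it shows that the operators $1+\theta w_i\partial_j$ preserve (B). This uses interlacing of stable polynomials and the splitting and aggregation theorems for M-convex sets [KMT]. It then deduces invariance under nonnegative linear substitutions and constructs a homotopy in the style of Nuij [N].
- For (A)⇒(B), it uses that homotopy to prove the Hodge–Riemann relations and derives a Rayleigh-type inequality. It then determines the supports of $c$-Rayleigh polynomials through $\mathrm M^\natural$-convexity and two minimal-counterexample arguments.

**Anari, Liu, Oveis Gharan and Vinzant** [ALOV, Theorem 3.2] proved what amounts to (C)⇒(D) by a short argument. They do not treat M-convexity or strict approximation.

**Brändén and Leake** [BL] give the simplest later treatment that I know. They take essentially (D) as the definition, and identify the resulting class with that of [BH] in their Proposition 8.2. They reduce (D) to quadratic and connectivity conditions by a Bochner-type inequality and the Perron–Frobenius theorem. To reach (B), they prove a local-to-global characterization of M-convex sets and analyze the supports of quadratics separately [BL, Theorem 8.4, Proposition 8.8, Lemma 8.9].

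### What is new

The contribution is the proof, which follows the cycle (A)⇒(B)⇒(C)⇒(D)⇒(A). To my knowledge, the following two simplifications are new.

1. **M-convexity without any analysis of supports (Section 3).** We prove a quantitative exchange inequality *before* taking the limit. At that stage every coefficient is positive, so one induction suffices, with no degenerate cases. In the limit the inequality gives the symmetric exchange axiom directly. This replaces the Hodge–Riemann and $c$-Rayleigh arguments of [BH]. It also replaces the combinatorial local-to-global theorem and the quadratic support lemma of [BL].

2. **Strictness by rescaling coefficients (Section 5).** Multiplying $c_\alpha$ by $(1-\varepsilon)^{\sum_i\binom{\alpha_i}2}$ shrinks the diagonals of all the matrices $H_\gamma$ at once, up to congruence. This one identity replaces the Nuij-type homotopy.

Several ingredients come from earlier work. All of them are proved below.

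- The step (C)⇒(D) and Lemma 2 are the argument of [ALOV, Lemmas 2.1, 3.3, 3.4], restated for matrices.
- An exchange inequality with constant $2^{O(d)}$ was proved for multiaffine log-concave polynomials in [ALOVV], in order to bound mixing times. Proposition 3 is a version of it for arbitrary exponents. Its induction is modelled on the local exchange theorem for M-convex functions [M, Section 6.2].
- The four-point inequality (3) is a consequence of a known Ptolemy-type inequality; see [BHKL, Section 3].
- Perturbing in the direction $\mathbf 1$, and changing a single Hessian by a diagonal matrix, are both used in [BH]. The weights $q^{\binom k2}$ are a classical way to make a log-concave sequence strictly log-concave.

## 2. Linear algebra

By the spectral theorem, the following are equivalent for a real symmetric matrix $H$:

- $H$ is hyperbolic;
- $H$ is negative semidefinite on some hyperplane;
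- $H$ is not positive definite on any two-dimensional subspace.

Hence hyperbolicity is preserved by limits, by nonnegative scaling, and by $H\mapsto P^THP$ for any real matrix $P$ with $n$ rows.

**Lemma 2.** *Let $H$ be hyperbolic.*

1. *If $x^THx>0$, then $(x^THx)(y^THy)\le(x^THy)^2$ for every $y$.*
2. *If $b^THb\ge0$ and $p=Hb\ne0$, then $H$ is negative semidefinite on $p^\perp$.*

*Proof.* If (1) failed, $H$ would be positive definite on the plane spanned by $x$ and $y$.

For (2), suppose that $x\perp p$ and $x^THx>0$. Part (1) with $y=b+tp$ gives
$$
(x^THx)\,\bigl(2t|p|^2+t^2p^THp\bigr)\le t^2(x^THp)^2 .
$$
This is false for small $t>0$. ∎

## 3. The exchange inequality: (A)⇒(B)

**Proposition 3.** *Suppose that every $c_\alpha$ is positive and every $H_\gamma$ is hyperbolic. Let $\alpha,\beta\in\Delta^d$ with $\alpha_i>\beta_i$, and put $m=\frac12|\alpha-\beta|_1$. Then there is a $j$ with $\alpha_j<\beta_j$ and*
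$$
c_\alpha c_\beta\le 4^{m-1}\,c_{\alpha-e_i+e_j}\,c_{\beta+e_i-e_j}.\tag{1}
$$

*Proof.* We use induction on $m$. If $m=1$, then $\beta=\alpha-e_i+e_j$ for some $j$, and (1) is an equality.

Let $m\ge2$. Choose $k$, possibly equal to $i$, with $(\alpha-e_i)_k>\beta_k$. Put $\gamma=\alpha-e_i-e_k$ and write $H_\gamma=H=(h_{rs})$. Since $\gamma_i\ge\beta_i$ and $\gamma_k\ge\beta_k$, we have
$$
N:=\{r:\alpha_r<\beta_r\}=\{r:\gamma_r<\beta_r\}.
$$
**Choose $l\in N$ to maximize $h_{il}/h_{kl}$.**

The point $\alpha'=\gamma+e_i+e_l$ satisfies $\alpha'_i>\beta_i$ and $\frac12|\alpha'-\beta|_1=m-1$. By induction there is a $j$ with $\alpha'_j<\beta_j$, and hence $j\in N$, such that
$$
h_{il}\,c_\beta\le4^{m-2}\,h_{jl}\,c_{\beta+e_i-e_j}.\tag{2}
$$

Put $x=h_{kl}e_i+h_{il}e_k$ and $y=h_{kl}e_j+h_{kj}e_l$. The entries of $H$ are positive, and $h_{ij}h_{kl}\le h_{il}h_{kj}$ by the choice of $l$. Expanding bilinearly, which is valid also when $i=k$ or $j=l$, we get
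$$
x^THx\ge2h_{kl}h_{il}h_{ik},\qquad y^THy\ge2h_{kl}h_{kj}h_{jl},
$$
$$
0<x^THy=h_{kl}\,(h_{ij}h_{kl}+3h_{il}h_{kj})\le4h_{kl}h_{il}h_{kj}.
$$
Lemma 2(1) now gives
$$
h_{ik}h_{jl}\le4h_{il}h_{kj}.\tag{3}
$$
Multiply (2) by (3) and cancel $h_{il}h_{jl}$. Since $h_{ik}=c_\alpha$ and $h_{kj}=c_{\alpha-e_i+e_j}$, the result is (1). ∎

**Proof of (A)⇒(B).** By Proposition 3, a strictly Lorentzian form satisfies
$$
c_\alpha c_\beta\le4^{d-1}\max_{j:\ \alpha_j<\beta_j}c_{\alpha-e_i+e_j}\,c_{\beta+e_i-e_j}\qquad\text{whenever }\alpha_i>\beta_i .
$$
These inequalities pass to limits, as does the hyperbolicity of each $H_\gamma$. So both hold for every Lorentzian $f$. If $\alpha$ and $\beta$ lie in the support of $f$, the left side is positive, and hence so is one of the products on the right. This is M-convexity. ∎

## 4. Directional derivatives: (B)⇒(C)⇒(D)

**Proof of (B)⇒(C).** Suppose that $\partial^\delta f$ has degree at least $3$ and splits. Take a monomial $w^\mu$ of the first summand, a monomial $w^\nu$ of the second, and an index $i$ with $\mu_i>0$. Apply the exchange axiom to $\delta+\mu$ and $\delta+\nu$. It gives a $j$ with $\nu_j>0$ such that $w^{\mu-e_i+e_j}$ occurs in $\partial^\delta f$. This monomial involves variables from both summands, a contradiction. ∎

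The two remaining steps use the following fact, which is clear on expanding the derivatives.

> **(P)** If $h\ne0$ is a form of degree $k$ with nonnegative coefficients and $u_1,\dots,u_k\in\mathbb R^n_{>0}$, then $D_{u_1}\cdots D_{u_k}h>0$.

**Proof of (C)⇒(D)** (after [ALOV]). We use induction on $d$. For $d=2$ the two conditions coincide, so let $d\ge3$. We may assume that $f\neq0$ and, by taking limits, that $u_1,\dots,u_{d-2}$ have positive entries.

Put $v=u_1$, and let $g$ be the cubic form $D_{u_2}\cdots D_{u_{d-2}}f$ (so $g=f$ if $d=3$). For $a\in\mathbb R^n$, let $M_a$ be the Hessian of $D_ag$. We must show that $M_v$ is hyperbolic.

The matrix $M_a$ is linear in $a$, and it has nonnegative entries when $a\ge0$. Since derivatives commute, $M_ab=M_ba$. Each $\partial_if$ satisfies (C), so each $M_{e_i}$ is hyperbolic by induction. We also have the following rule.

> **(S)** If $a,b\ge0$, the matrices $M_a$ and $M_b$ are hyperbolic, and $M_ab\ne0$, then $M_{a+b}$ is hyperbolic.

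Indeed, by Lemma 2(2), both matrices are negative semidefinite on the hyperplane orthogonal to $M_ab=M_ba$. Hence so is their sum.

Let $V=\{i:\partial_if\ne0\}$. Choose an inclusion-maximal set $S\subseteq V$ such that $M_a$ is hyperbolic for $a=\sum_{i\in S}v_ie_i$. Singletons have this property, so $S\neq\varnothing$.

Suppose that $S\ne V$. For each $j\in V\setminus S$, maximality and (S) with $b=v_je_j$ force $M_ae_j=0$. Therefore
$$
0=v^TM_ae_j=\sum_{i\in S}v_i\,D_{u_1}\cdots D_{u_{d-2}}\partial_i\partial_jf .
$$
By (P), $\partial_i\partial_jf=0$ for all $i\in S$ and $j\in V\setminus S$. Thus $f$ splits, contrary to (C).

Hence $S=V$. Since $M_{e_i}=0$ for $i\notin V$, the matrix $M_v=M_a$ is hyperbolic. ∎

## 5. Explicit approximation: (D)⇒(A)

Suppose first that $f\ne0$. For $0<\varepsilon<1$, put
$$
q=1-\varepsilon,\qquad p_i=e_i+\varepsilon\mathbf 1,\qquad s(\alpha)=\sum_{i=1}^n\binom{\alpha_i}2,
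$$
and define
$$
b_\alpha=D_{p_1}^{\alpha_1}\cdots D_{p_n}^{\alpha_n}f,\qquad
f_\varepsilon=\sum_{\alpha\in\Delta^d}q^{s(\alpha)}\,b_\alpha\,\frac{w^\alpha}{\alpha!}.
$$
Then $f_\varepsilon\to f$ as $\varepsilon\to0$, and every $b_\alpha$ is positive by (P). We show that $f_\varepsilon$ is strictly Lorentzian.

Fix $\gamma\in\Delta^{d-2}$ and let $B=(b_{\gamma+e_i+e_j})_{i,j}$. Then $B=P^THP$, where $P$ has columns $p_1,\dots,p_n$ and $H$ is the Hessian of $D_{p_1}^{\gamma_1}\cdots D_{p_n}^{\gamma_n}f$. By (D), $B$ is hyperbolic, so it is negative semidefinite on some hyperplane. On that hyperplane the matrix
$$
B'=B-\varepsilon\operatorname{diag}(B_{11},\dots,B_{nn})
$$
is negative definite. Since $B'_{11}>0$, the signature of $B'$ is $(+,-,\dots,-)$.

With $\delta_{ij}$ the Kronecker delta, we have $B'_{ij}=q^{\delta_{ij}}B_{ij}$ and
$$
s(\gamma+e_i+e_j)=s(\gamma)+\gamma_i+\gamma_j+\delta_{ij}.
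$$
So the Hessian of $\partial^\gamma f_\varepsilon$ equals
$$
q^{s(\gamma)}\,\Lambda B'\Lambda,\qquad\Lambda=\operatorname{diag}(q^{\gamma_1},\dots,q^{\gamma_n}),
$$
which has the same signature as $B'$. Thus $f_\varepsilon$ is strictly Lorentzian.

Applied to $w_1^d$, this construction shows that strictly Lorentzian forms exist. The zero form is a limit of positive multiples of any one of them. This completes the proof of Theorem 1. ∎

## 6. Conventions and consequences

Nothing in this section is needed for Theorem 1.

### Variants of the definitions

The definitions appear in [BH] in several equivalent versions. The proof covers all of them.

*One-sided exchange.* M-convexity is sometimes defined by requiring only $\alpha-e_i+e_j\in J$. The step (B)⇒(C) uses only this weaker axiom, while (A)⇒(B) proves the symmetric one. So Theorem 1 holds for either definition, without appeal to their equivalence.

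*Degree two.* For $d=2$, the class $\mathrm L^2_n$ is defined in [BH] without a support condition. That is condition (C).

*Stable quadratics.* Definition 2.6 of [BH] asks that the quadratic derivatives be stable, whereas the introduction of [BH] asks that their Hessians be hyperbolic. To see that these agree, let $H\ne0$ be symmetric with nonnegative entries, and let $y\in\mathbb R^n_{>0}$, so that $y^THy>0$. For $z=x+\sqrt{-1}\,y$ with $x$ real,
$$
z^THz=x^THx-y^THy+2\sqrt{-1}\,x^THy .
$$
This vanishes for some $x$ exactly when $H$ is not negative semidefinite on $(Hy)^\perp$. By Section 2, that happens exactly when $H$ is not hyperbolic.

### The other basic theorems

We recover Theorem 2.10, Corollary 2.11, Theorem 2.16 and Theorem 2.30 of [BH]. A form $f$ with nonnegative coefficients is *strongly log-concave* if every nonzero $\partial^\delta f$ is log-concave on $\mathbb R^n_{>0}$. It is *completely log-concave* if the same holds for every nonzero $D_{u_1}\cdots D_{u_k}f$ with $k\ge0$ and $u_1,\dots,u_k\ge0$.

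**Corollary 4.** *Let $f\neq0$ be a form of degree $d\ge2$ with nonnegative coefficients.*

1. *If $f$ is Lorentzian, then so are $D_uf$ and $f\circ A$, for every nonnegative vector $u$ and every nonnegative matrix $A$ with $n$ rows.*
2. *(Hodge–Riemann relations.) If $f$ is Lorentzian, then its Hessian at each $x\in\mathbb R^n_{>0}$ has exactly one positive eigenvalue. If $f$ is strictly Lorentzian, this Hessian is also nonsingular.*
3. *The form $f$ is Lorentzian if and only if it is completely log-concave, if and only if it is strongly log-concave.*

*Proof.* (1) If $d=2$, then $D_uf$ is a linear form with nonnegative coefficients. If $d\geq 3$, it inherits (D) from $f$. The Hessian of $D_{u_1}\cdots D_{u_{d-2}}(f\circ A)$ is $A^THA$, where $H$ is the Hessian of $D_{Au_1}\cdots D_{Au_{d-2}}f$. So $f\circ A$ also satisfies (D).

(2) Let $H$ be the Hessian of $f$ at $x$. Then $(d-2)!\,H$ is the Hessian of $D_x^{d-2}f$, which is hyperbolic by (D). Moreover $x^THx=d(d-1)f(x)>0$, so $H$ has exactly one positive eigenvalue.

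If $f$ is strictly Lorentzian, then so is $f+t\sum_iw_i^d$ for small $t>0$, because the condition is open. Hence $H$ plus some positive definite diagonal matrix is hyperbolic. It follows that $H$ is negative definite on a hyperplane, so its signature is $(+,-,\dots,-)$.

(3) Let $f$ be Lorentzian, and let $x$ and $H$ be as in (2). Since $Hx=(d-1)\nabla f(x)$, Lemma 2(1) gives
$$
f(x)\,y^THy\le\tfrac{d-1}{d}\,(y\cdot\nabla f(x))^2\le(y\cdot\nabla f(x))^2\qquad\text{for all }y .
$$
So $\log f$ is concave on $\mathbb R^n_{>0}$. By (1), the same holds for all nonzero iterated derivatives in nonnegative directions, the cases of degree at most $1$ being clear. Thus $f$ is completely log-concave, and in particular strongly log-concave.

Conversely, let $f$ be strongly log-concave, and let $h=\partial^\delta f$ be nonzero of degree at least $2$. The Hessian of $h$ at $\mathbf 1$ is negative semidefinite on $\nabla h(\mathbf 1)^\perp$, so it is hyperbolic. If $h$ split, this Hessian would be block diagonal with two nonzero nonnegative blocks, and each block would contribute a positive eigenvalue. Hence $f$ satisfies (C) and is Lorentzian. ∎
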